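\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Energy levels estimation on a quantum computer by evolution of mean values without an anticommuting operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ground-state energy of an arbitrary local Hamiltonian can be found efficiently from the evolution of mean values. The only assumption is that the ground level has weight at least $\eta$ in the initial state. For a product initial state, each run consists of one uninterrupted forward evolution followed by single-qubit measurements. The method needs no anticommuting operator, ancilla, controlled evolution, reference eigenstate, energy gap or lower bound on the return probability. Accuracy $\varepsilon$ is reached with $\widetilde O(L\Lambda^2\eta^{-4}\varepsilon^{-2})$ runs and polynomial-time convex processing, where $L$ is the number of terms of the Hamiltonian and $\Lambda$ is the sum of their norms. For black-box evolution the dependence on $\Lambda/\varepsilon$ is optimal up to logarithms. The same measurements give the low-lying excited levels. We apply the method to Ising models, including one whose return probability is exponentially small on a whole interval of time.
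\end{abstract}

\section{Introduction}

Finding the energy levels of a many-body system is one of the main tasks proposed for quantum computers. Phase estimation \cite{Kitaev,Abrams} and its single-ancilla versions \cite{Somma,LinTong,Wang} solve it when the initial state overlaps the level of interest. They require the evolution to be controlled by an additional qubit, which is costly on digital devices and usually unavailable on analog ones.

Mean values in an uncontrolled evolution oscillate with the transition energies \cite{GLT,Chan}. In \cite{GLT} Gnatenko, Laba and Tkachuk observed that the levels themselves appear if the measured operator anticommutes with the Hamiltonian. This restricts the method to symmetric spectra. In \cite{GLT2} the restriction was removed by coupling a probe spin to the whole Hamiltonian, which is again a controlled evolution. Control can also be avoided when a reference eigenstate is available \cite{Lu,LinTong}.

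For general Hamiltonians, several works reconstruct the phase of the return amplitude $G(t)=\langle\psi|e^{-iHt}|\psi\rangle$. In \cite{Yang,Schiffer} the derivative of this phase is measured and then integrated, and in \cite{Timme} this approach was realized with Rydberg atoms. These works are the closest to ours. For a lattice of $n$ qubits, the direct gradient method of \cite{Schiffer} gives the phase with error $\epsilon$ in $O((nt/\epsilon)^{2+1/s}r_{\min}^{-4})$ runs. Here $s$ is the order of the quadrature and $r_{\min}=\min_{0\le t'\le t}|G(t')|$. An overlap with the ground state does not bound $r_{\min}$ from below unless the weight exceeds $1/2$.

Other approaches rely on further assumptions or resources. In \cite{Clinton} classical phase retrieval was adapted to the problem, and its stability under noise was studied numerically. In \cite{Phaselift} stable recovery was proved using controlled evolution over intervals longer than those on which $G$ is small. In \cite{Tabares} the levels were fitted to resolved transition frequencies, assuming that the ground state has the largest weight. In \cite{Patel} general algorithms with uncontrolled evolution were obtained. They use two copies of the system, an ancilla, and controlled swaps interleaved with forward and backward evolution.

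In this paper we prove that the simple experiment of \cite{GLT} (prepare, evolve once, measure) determines the ground-state energy at polynomial cost under the overlap assumption alone. To our knowledge this is the first such guarantee. In particular, the dependence on $r_{\min}$ disappears. We do not follow the phase of $G$. Instead we find any spectrum that is consistent with the data, and show that its lower edge must be correct.

Several tools are borrowed. The measured quantities are essentially those of \cite{Schiffer}, and we estimate them with the randomized measurements of \cite{Huang}. An unknown common factor is eliminated by a cross relation, as in blind channel identification \cite{Xu}. The additivity of lower edges under convolution is the elementary case of Titchmarsh's theorem \cite{Titchmarsh}. One of our constraints is modeled on the Dantzig selector \cite{Candes}, and a Gaussian filter with width set by the gap was used in \cite{Wang}.

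Section 2 explains the idea and describes the measurements. In Section 3 we derive the bound for the lowest level and the matching lower bound. Excited levels are treated in Section 4 and spin systems in Section 5. Section 6 contains the conclusions.

\section{Evolution of mean values and the lowest energy level of a physical system}

\subsection{Exact mean values}

We put $\hbar=1$ and consider $n$ qubits with Hamiltonian $H$ and initial state $|\psi\rangle$. Let $E_0<E_1<\dots$ be the levels present in $|\psi\rangle$, with eigenprojectors $\Pi_j$ and weights $p_j=\langle\psi|\Pi_j|\psi\rangle>0$. Thus $E_0$ is the ground-state energy whenever $|\psi\rangle$ overlaps the ground space. For $|\psi(t)\rangle=e^{-iHt}|\psi\rangle$ define
\begin{equation}
G(t)=\langle\psi|\psi(t)\rangle=\sum_jp_je^{-iE_jt},\qquad
F(t)=\langle\psi|H|\psi(t)\rangle=\sum_jp_jE_je^{-iE_jt}.
\end{equation}
The products $|G|^2$ and $G^*F$ are the mean values of $|\psi\rangle\langle\psi|$ and $|\psi\rangle\langle\psi|H$ in the state $|\psi(t)\rangle$.

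Take a trial spectrum with levels $x$, weights $q(x)$ and lowest level $\tilde E$, and build $\tilde G$ and $\tilde F$ from it in the same way. If it reproduces both mean values, then the Wronskian
\begin{equation}\label{W}
W(t)=G\tilde F-F\tilde G=\sum_{j,x}p_jq(x)(x-E_j)e^{-i(E_j+x)t}
\end{equation}
vanishes. The lowest frequency $E_0+\tilde E$ occurs in this sum only once, with coefficient
\begin{equation}
p_0\,q(\tilde E)\,(\tilde E-E_0).
\end{equation}
No other term can cancel it, so $\tilde E=E_0$. Passing from $W$ to $\tilde E-E_0$ involves no division by $G(t)$. This is why the argument survives statistical errors even where $G$ is small.

\subsection{Quantum protocols}

To measure term by term, we write
\begin{equation}\label{dec}
\langle\psi|H=\sum_{a=1}^L\sum_{b=0}^{d-1}h_{ab}\langle\varphi_{ab}|,\qquad |\varphi_{a0}\rangle=|\psi\rangle,
\end{equation}
with known numbers $h_{ab}$ and unit vectors $|\varphi_{ab}\rangle$. Let $\lambda_a=(\sum_{b\ge1}|h_{ab}|^2)^{1/2}$, and let $\Lambda$ be a known upper bound for both $\|H\|$ and $\sum_a\lambda_a$.

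Denote by $u_a(t)\in\mathbb C^d$ the vector with components $\langle\varphi_{ab}|\psi(t)\rangle$. Let $P_a(t)$ be the orthogonal projector onto it, with $P_a=0$ if $u_a=0$. We use the following property of a run with given $a$ and $t$.

\medskip
\noindent\emph{The run is accepted with probability $|u_a|^2$ or $|u_a|^2/2$. An accepted run returns a $d\times d$ matrix $X$ with Frobenius norm at most $B$ and with conditional mean $P_a(t)$.}
\medskip

Two protocols have this property.

\emph{(a) Product state.} Choose the local bases so that $|\psi\rangle=|0\dots0\rangle$. Let $H=\sum_aH_a$, where $H_a$ acts on $k$ qubits and $k$ is fixed. The $|\varphi_{ab}\rangle$ are the $d=2^k$ basis states that agree with $|\psi\rangle$ outside these qubits. Then $h_{ab}=\langle\psi|H_a|\varphi_{ab}\rangle$, and we may take $\Lambda=\sum_a\|H_a\|$.

After the evolution, each of the $k$ qubits is measured along an axis chosen at random from $x,y,z$. All other qubits are measured along $z$, and the run is accepted if they all give $0$. This has probability $|u_a|^2$ and leaves the $k$ qubits in the state $P_a$. If $|e_1\rangle,\dots,|e_k\rangle$ are the observed states, then $X=\bigotimes_i(3|e_i\rangle\langle e_i|-1)$ has mean $P_a$ \cite{Huang}, and $B=5^{k/2}$.

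\emph{(b) Arbitrary state.} Let $|\psi\rangle=V|0\dots0\rangle$ for a circuit $V$, and let $H=\sum_ah_aQ_a$ with Pauli strings $Q_a$ of any length. We take $d=2$, $|\varphi_{a1}\rangle=Q_a|\psi\rangle$ and $\Lambda=\sum_a|h_a|$.

After the evolution, choose at random one of the three Pauli eigenbases of $\mathbb C^2$. Perform the measurement with operators $(e_0^*+e_1^*Q_a)/\sqrt2$, where $e$ runs over this basis. For the $x$ basis this is a projective measurement of $Q_a$. For the other two bases it is a fair random choice between two unitaries. Then apply $V^\dagger$ and accept if all qubits give $0$. Acceptance with outcome $e$ has probability $|e^\dagger u_a|^2/2$. Hence $X=3ee^\dagger-1$ has mean $P_a$, and $B=\sqrt5$. No ancilla is needed here either.

In both cases $u_a(t)=\sum_jf_{aj}e^{-iE_jt}$ with $(f_{aj})_b=\langle\varphi_{ab}|\Pi_j|\psi\rangle$. These vectors satisfy
\begin{equation}\label{f}
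(f_{aj})_0=p_j,\qquad \sum_{a,b}h_{ab}(f_{aj})_b=E_jp_j,\qquad \sum_j|f_{aj}|\le\sqrt d .
\end{equation}
The last relation follows from $|(f_{aj})_b|\le\sqrt{p_j}\,\|\Pi_j\varphi_{ab}\|$ and the Cauchy--Schwarz inequality.

\section{Detecting the lowest energy level with a finite number of measurements}

In this section we prove the main result. The symbol $\widetilde O$ hides constants that depend on $k$, and powers of the logarithms of the displayed bound and of $1/\beta$.

\medskip
\noindent\textbf{Result 1.} \emph{Let $p_0\ge\eta$, $0<\varepsilon\le\Lambda$ and $0<\beta<1$. Let $\Delta\in[0,2\Lambda]$ be a known lower bound for $E_1-E_0$, where $\Delta=0$ is allowed. With probability at least $1-\beta$, the method below returns $\tilde E$ with $|\tilde E-E_0|\le\varepsilon$. The number of runs $N$ and the longest evolution time $T$ satisfy}
\begin{equation}\label{main}
N=\widetilde O\left(\frac{L\Lambda^2}{\eta^4\varepsilon^2}\right),\qquad
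T\le\frac{8}{\max(\varepsilon,\Delta)}\ln\frac{64\Lambda}{\eta^2\varepsilon}.
\end{equation}
\emph{The classical processing takes time polynomial in $n$, $L$, $\Lambda/\varepsilon$, $1/\eta$ and $\ln(1/\beta)$.}

\subsection{The method}

Fix a tolerance $0<\xi\le\eta^2\varepsilon/4$. For Result 1 we take $\xi=\eta^2\varepsilon/4$. Put
\begin{equation}
\omega=\frac{\max(\varepsilon,\Delta)}2,\quad
\zeta=\frac{\xi}{16\Lambda},\quad
\alpha=\sqrt{2\ln\frac1\zeta},\quad
\gamma=\frac\omega\alpha,\quad
g(z)=e^{-z^2/2\gamma^2}.
\end{equation}
Then $\omega\le\Lambda$, $\alpha>2$ and $g(\omega)=\zeta$. The moments of time are $t_l=l\tau$, $l=0,\dots,M$, where $\tau=\pi/4\Lambda$ and $M=\lceil\alpha/\gamma\tau\rceil$. Thus $\tau\gamma\le1$ and $T=M\tau\le2\alpha^2/\omega$. We use the filter
\begin{equation}
K(z)=\sum_{l=0}^Mw_l\cos zt_l,\qquad
w_l=(2-\delta_{l0})\frac{\tau\gamma}{\sqrt{2\pi}}e^{-\gamma^2t_l^2/2}.
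\end{equation}
By Poisson summation, the untruncated sum equals $\sum_{k'\in\mathbb Z}g(z+8\Lambda k')$. For $|z|\le5\Lambda$ the terms with $k'\ne0$ give at most $2\sum_{k'\ge1}\zeta^{9k'^2}\le\zeta$. The truncation error is at most $e^{-\gamma^2T^2/2}\le\zeta$. Therefore
\begin{equation}\label{filter}
|K(z)-g(z)|\le2\zeta\quad(|z|\le5\Lambda),\qquad \sum_lw_l\le2,\qquad\sum_lw_l^2\le2\tau\gamma .
\end{equation}

For each pair $(a,l)$ we perform $m$ runs. With
\begin{equation}
\chi=\ln\frac{19L(M+1)}\beta,\qquad\kappa=7B\sqrt{\frac\chi m},\qquad\delta=12B\chi\sqrt{\frac{\tau\gamma}m},
\end{equation}
we take the smallest $m$ for which
\begin{equation}\label{m}
\Lambda\,(6\sqrt d\,\delta+16\kappa^2)\le\xi/4 .
\end{equation}
So $m=O(dB^2\chi^2\tau\gamma\Lambda^2/\xi^2+B^2\chi\Lambda/\xi)$. Since $M\tau\gamma=O(\alpha)$ and $M=O(\alpha^2\Lambda/\xi)$, the total number of runs is
\begin{equation}\label{N}
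N=L(M+1)m=O\left(dB^2\chi^2\alpha^2\,\frac{L\Lambda^2}{\xi^2}\right).
\end{equation}
Together with the bound on $T$, this gives (\ref{main}).

Let $m_{al}$ be the number of accepted runs and $R_{al}$ the average of their matrices $X$. If $m_{al}=0$, let $R_{al}$ be the unit matrix. Put $r_{al}=2\sqrt{(m_{al}+\chi)/m}$.

Trial levels $x$ lie on the grid $\theta\mathbb Z\cap[-\Lambda,\Lambda]$. The step $\theta$ is the largest number for which $\Lambda/\theta$ is an integer and
\begin{equation}\label{theta}
\theta\le\xi/8,\qquad \sqrt d\,\theta T\le\sqrt{\tau\gamma/m}.
\end{equation}
For each grid point $\tilde E$ we look for weights $q(x)\ge0$ and vectors $\tilde f_a(x)\in\mathbb C^d$ that satisfy three groups of conditions. The first group makes $\tilde E$ the lower edge of the trial spectrum:
\begin{equation}\label{C1}
\begin{gathered}
\sum_xq(x)=1,\qquad q(\tilde E)\ge\eta,\\
q(x)=0\quad\text{if}\quad x<\tilde E\quad\text{or}\quad\varepsilon/2<x-\tilde E<\omega .
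\end{gathered}
\end{equation}
The second group imitates (\ref{f}):
\begin{equation}\label{C2}
\begin{gathered}
(\tilde f_a(x))_0=q(x),\qquad\sum_x|\tilde f_a(x)|\le\sqrt d,\\
\Big|\sum_{a,b}h_{ab}(\tilde f_a(x))_b-xq(x)\Big|\le\theta q(x).
\end{gathered}
\end{equation}
The third group compares $v_{al}=\sum_x\tilde f_a(x)e^{-ixt_l}$ with the data:
\begin{equation}\label{C3}
\begin{gathered}
|v_{al}|\le2r_{al},\qquad|(1-R_{al})v_{al}|\le2\kappa,\\
\Big|\sum_lw_le^{ist_l}(1-R_{al})v_{al}\Big|\le2\delta\quad\text{for all } s\in\mathcal S,
\end{gathered}
\end{equation}
where $\mathcal S=\{0,\Lambda/M,2\Lambda/M,\dots,(8M-1)\Lambda/M\}$. \emph{The output is any $\tilde E$ for which (\ref{C1})--(\ref{C3}) have a solution.}

For fixed $\tilde E$ these are linear and second-order cone conditions on $O(Ld\Lambda/\theta)$ bounded variables. Their number does not depend on the dimension of the Hilbert space. It is enough to satisfy them to inverse polynomial accuracy, because we obtain the bound $3\xi/4$ in (\ref{I}) and use only $\xi$. The ellipsoid method does this in polynomial time.

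The evolution may also be implemented approximately. An error $\beta/N$ per run in operator norm adds at most $\beta$ to the failure probability.

\subsection{Statistical errors and existence of a solution}

Write $u_{al}=u_a(t_l)$ and $Z_{al}=R_{al}-P_a(t_l)$. We first show that, with probability at least $1-\beta$, for all $a$, $l$ and $s\in\mathcal S$,
\begin{equation}\label{good}
|u_{al}|\le r_{al},\qquad r_{al}\|Z_{al}\|\le\kappa,\qquad
\Big|\sum_lw_le^{ist_l}Z_{al}u_{al}\Big|\le\delta .
\end{equation}

Let $p\ge|u_{al}|^2/2$ be the acceptance probability. By the Chernoff bound, $m_{al}\ge mp-\sqrt{2mp\chi}\ge mp/2-\chi$, except with probability $e^{-\chi}$. This gives the first inequality.

Now fix which runs were accepted, and assume that the first inequality holds. The matrices $X-P_a$ of the accepted runs are independent, have zero mean, and have Frobenius norm at most $2B$. We use Hoeffding's inequality in a Hilbert space \cite[Theorem 3.5]{Pinelis}. It states that a sum of independent centered vectors of lengths at most $c_i$ has length at most $(2\chi\sum_ic_i^2)^{1/2}$, except with probability $2e^{-\chi}$.

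Applied to $Z_{al}$, it gives $\|Z_{al}\|^2\le4B^2\min(1,2\chi/m_{al})$, which is also true for $m_{al}=0$. Hence $r_{al}^2\|Z_{al}\|^2\le48B^2\chi/m\le\kappa^2$.

In the last sum in (\ref{good}), the terms with $m_{al}=0$ vanish, since then $Z_{al}u_{al}=(1-P_a)u_{al}=0$. Each accepted run contributes a centered vector of length at most $2Bw_lr_{al}/m_{al}$. By (\ref{filter}), the squares of these lengths add up to at most
\begin{equation}
\sum_{l:\,m_{al}\ge1}\frac{4B^2w_l^2r_{al}^2}{m_{al}}\le\frac{16B^2(1+\chi)}m\,2\tau\gamma\le\frac{64B^2\chi\tau\gamma}m .
\end{equation}
Since $\sqrt{128}<12$, the third inequality follows. The failure probabilities add up to at most $19L(M+1)e^{-\chi}=\beta$. From now on we assume (\ref{good}).

To construct a solution, round each $E_j$ down to the grid. Let $q(x)$ and $\tilde f_a(x)$ be the sums of $p_j$ and $f_{aj}$ over the levels rounded to $x$, and let $\tilde E$ be the rounded $E_0$. Then (\ref{C2}) follows from (\ref{f}). The interval excluded above $\tilde E$ in (\ref{C1}) is empty unless $\Delta>\varepsilon$. In that case the rounded excited levels exceed $\tilde E$ by at least $\Delta-\theta\ge\omega$, so (\ref{C1}) holds.

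By (\ref{theta}), $|v_{al}-u_{al}|\le\sqrt{\tau\gamma/m}$. This is at most each of $r_{al}$, $\kappa/2B$ and $\delta/4B$. Since $\|1-R_{al}\|\le2B$ and $(1-R_{al})u_{al}=-Z_{al}u_{al}$, conditions (\ref{C3}) follow from (\ref{good}). So a solution exists.

\subsection{Accuracy of an arbitrary solution}

Let us take any solution and show that its filtered Wronskian is small. On $\mathbb C^d$ we introduce the antisymmetric bilinear forms
\begin{equation}
[u,v]_a=\sum_bh_{ab}(u_0v_b-u_bv_0),\qquad|[u,v]_a|\le\lambda_a|u||v| .
\end{equation}
The bound follows from the Cauchy--Schwarz inequality, because the term $b=0$ vanishes. With $W$ given by the sum in (\ref{W}), relations (\ref{f}) and (\ref{C2}) yield
\begin{equation}\label{Wsum}
\Big|W(t_l)-\sum_a[u_{al},v_{al}]_a\Big|\le\theta .
\end{equation}

We omit the indices $a,l$ for a moment and put
\begin{equation}
u'=(1-R)u=-Zu,\qquad v'=(1-R)v,\qquad v_\perp=(1-P)v=v'+Zv .
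\end{equation}
By (\ref{C3}) and (\ref{good}), $|u'|\le\kappa$ and $|v_\perp|\le4\kappa$. We have $v=cu+v_\perp$ for some number $c$, and therefore
\begin{equation}
[u,v]=[u,v_\perp]=[u,v']+c[u,Zu]+[u,Zv_\perp].
\end{equation}
Here $c[u,Zu]=[u',cu]=[u',v-v_\perp]$. We arrive at the identity
\begin{equation}\label{id}
[u,v]=[u,v']+[u',v]-[u',v_\perp]+[u,Zv_\perp].
\end{equation}
Each of the last two terms is at most $4\lambda_a\kappa^2$ in modulus. The error $Z$ can be large when few runs are accepted, but it enters only through $|u|\,\|Z\|\le\kappa$.

The first two terms of (\ref{id}) become small after summation over time. Indeed,
\begin{equation}\label{shift}
\sum_lw_le^{ist_l}[u_{al},v'_{al}]_a=\sum_j\Big[f_{aj},\ \sum_lw_le^{i(s-E_j)t_l}v'_{al}\Big]_a .
\end{equation}
The function $\sum_lw_le^{ist_l}v'_{al}$ is a trigonometric polynomial of degree $M$ in $s\tau$. By Bernstein's inequality, its derivative in $s\tau$ is at most $M$ times its maximum. Modulo $2\pi$, every value of $s\tau$ is within $\pi/8M$ of $\tau\mathcal S$. So the maximum over all real $s$ is at most $(1-\pi/8)^{-1}<2$ times the maximum over $\mathcal S$.

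It follows that (\ref{shift}) is at most $4\lambda_a\sqrt d\,\delta$ in modulus. Expanding $v_{al}$ and using (\ref{good}) in the same way, we bound the sum containing $[u',v]$ by $2\lambda_a\sqrt d\,\delta$. With (\ref{m}), (\ref{theta}) and (\ref{Wsum}) we obtain, for all real $s$,
\begin{equation}\label{Wf}
\Big|\sum_lw_le^{ist_l}W(t_l)\Big|\le\Lambda(6\sqrt d\,\delta+16\kappa^2)+2\theta\le\frac\xi2 .
\end{equation}

The real part of the sum in (\ref{Wf}) is $\sum_{j,x}p_jq(x)(x-E_j)K(s-E_j-x)$. For $|s|\le3\Lambda$, replacing $K$ by $g$ changes it by at most $4\Lambda\zeta=\xi/4$. Thus
\begin{equation}\label{I}
I(s)=\sum_{j,x}p_jq(x)(x-E_j)\,g(s-E_j-x),\qquad|I(s)|\le\frac{3\xi}4 .
\end{equation}
For $|s|>3\Lambda$ we have directly $|I(s)|\le2\Lambda g(\Lambda)\le\xi/8$. So (\ref{I}) holds for all $s$.

Finally, we put $s=E_0+\tilde E$ and $z_{jx}=(E_j-E_0)+(x-\tilde E)$. In every term of nonzero weight both brackets are nonnegative. Hence $x-E_j$ differs from $\tilde E-E_0$ by at most $z_{jx}$.

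By (\ref{C1}) and the definition of $\Delta$, either $z_{jx}\le\varepsilon/2$ or $z_{jx}\ge\omega$. The function $zg(z)$ decreases for $z\ge\gamma$, so in both cases $z_{jx}g(z_{jx})\le\frac\varepsilon2g(z_{jx})+\omega\zeta$. Let $\Sigma=\sum_{j,x}p_jq(x)g(z_{jx})$. Then (\ref{I}) gives
\begin{equation}
|\tilde E-E_0|\,\Sigma\le\xi+\frac\varepsilon2\Sigma+\omega\zeta .
\end{equation}
Since $\Sigma\ge p_0q(\tilde E)\ge\eta^2$ and $\omega\zeta\le\xi$, we find
\begin{equation}
|\tilde E-E_0|\le\frac\varepsilon2+\frac{2\xi}{\eta^2}\le\varepsilon .
\end{equation}
This proves Result 1.

\subsection{Lower bound on the number of runs}

The method uses the evolution as a black box. Its only other information about $H$ is the vector (\ref{dec}) and the bounds $\Lambda$, $\eta$, $\Delta$. We show that with this information the factor $\Lambda^2/\varepsilon^2$ cannot be reduced. The mechanism is related to the one used for Hamiltonian learning in \cite{Dutkiewicz}: a small rotation of the eigenvectors does not accumulate in time.

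\medskip
\noindent\textbf{Result 2.} \emph{Let each run consist of an arbitrary preparation, one evolution of any duration, and an arbitrary measurement. Ancillas and classical adaptation between runs are allowed. For sufficiently small $\varepsilon/\Lambda$, finding $E_0$ within $\varepsilon$ with probability $2/3$ from the above information requires $\Omega(\Lambda^2/\varepsilon^2)$ runs. This holds already for two qubits with $L=1$, $\eta=1/4$ and $\Delta=\Lambda/2$.}
\medskip

Let $J=\Lambda/2$, $H_*=\mathrm{diag}(-J,0,J)$ and $0\le x\le1/4$. Let $\psi_x$ be the positive unit vector with squared components
\begin{equation}
\frac14+\frac{x^2+x}2,\qquad\frac12-x^2,\qquad\frac14+\frac{x^2-x}2 .
\end{equation}
In this state $H_*+xJ$ has mean $0$ and variance $J^2/2$. Let $O_x$ be the orthogonal matrix whose columns are $\psi_x$, $\sqrt2(H_*+xJ)\psi_x/J$ and their vector product. We define
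\begin{equation}
H_x=(O_x^TH_*O_x\oplus0)+xJ
\end{equation}
on $\mathbb C^4$, and take the first basis vector as $|\psi\rangle$. The first column of $H_x$ is $(0,J/\sqrt2,0,0)^T$ for every $x$. The lowest level is $-J+xJ$, its weight is at least $1/4$, and the gap is $J$.

The matrix $O_x$ is smooth in $x$. Hence $\|e^{ixJt}e^{-iH_xt}-e^{-iH_0t}\|\le Cx$ for all $t$, with an absolute constant $C$. For any purified input, the states evolved with $H_0$ and $H_x$ therefore have overlap at least $1-C^2x^2/2$ in modulus.

A measurement cannot decrease the fidelity. So the two outcome distributions $\pi_0,\pi_x$ of one run satisfy $\sum\sqrt{\pi_0\pi_x}\ge1-C^2x^2/2$, whatever the earlier outcomes were. By induction, the same sum for $N$ runs is at least $(1-C^2x^2/2)^N$.

For $x=3\varepsilon/J$, an estimate of $E_0$ within $\varepsilon$ distinguishes $H_0$ from $H_x$. Success with probability $2/3$ requires total variation distance at least $1/3$, and hence $(1-C^2x^2/2)^N\le\sqrt{8/9}$. This proves Result 2.

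\section{Detecting excited energy levels}

In this section we show that the weights $q(x)$ also reveal the levels above $E_0$. Let $y\ge0$ be a known number such that
\begin{equation}\label{y}
\sum_{j>0}p_je^{-y(E_j-E_0)}\le p_0/2 .
\end{equation}
If $E_1-E_0\ge\Delta_0>0$, one can take $y=\Delta_0^{-1}\ln(2/\eta)$. If $p_0\ge2/3$, one can take $y=0$. Nothing is assumed about the spacing of the excited levels or about coincidences of transition energies.

\medskip
\noindent\textbf{Result 3.} \emph{Let $p_0\ge\eta$, $\Theta>0$, $0<\varepsilon\le\Lambda$ and $y\varepsilon\le1$. Run the method with $\Delta=0$ and $\xi\le\gamma\eta^3e^{-y\Theta}/3000$. From any solution form}
\begin{equation}
\tilde S(s)=\sum_xq(x)g(s-x),\qquad
\mathcal E=\{s\le\tilde E+\Theta:\ \tilde S(s)\ge\eta^2/2\}.
\end{equation}
\emph{With probability at least $1-\beta$, the set $\mathcal E$ contains every level $E_j\le\tilde E+\Theta$ with $p_j\ge\eta$, and every point of $\mathcal E$ is within $\varepsilon$ of a level of $H$. It suffices to take}
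\begin{equation}\label{Nexc}
N=\widetilde O\left(\frac{L\Lambda^2e^{2y\Theta}}{\eta^6\varepsilon^2}\right).
\end{equation}

The width $\gamma=\varepsilon/2\alpha$ depends on $\xi$ only logarithmically, so (\ref{Nexc}) follows from (\ref{N}). For a window $\Theta=O(\Delta_0)$, the factor $e^{2y\Theta}=(2/\eta)^{2\Theta/\Delta_0}$ is polynomial in $1/\eta$. For $p_0\ge2/3$ this factor is absent, and the window may cover the whole spectrum.

To prove the result we measure all energies from $E_0$. Let $\mu$ and $\nu$ be the measures with weights $p_j$ at $E_j$ and $q(x)$ at $x$. By Section 3, $\nu$ is supported in $[-\varepsilon,\infty)$. Let $\mathcal D$ denote multiplication of a measure by its argument. It obeys the Leibniz rule with respect to convolution, and
\begin{equation}
I=g*(\mu*\mathcal D\nu-\nu*\mathcal D\mu).
\end{equation}
We use the norms $\|\phi\|_y=\sup_se^{-ys}|\phi(s)|$ for functions and $\|\sigma\|_y=\int e^{-yx}d|\sigma|$ for measures. The norm of a convolution is at most the product of the norms.

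First we bound $I$. For $s\ge-2\varepsilon$, inequality (\ref{I}) gives $e^{-ys}|I(s)|\le e^2\xi$. For $s=-\varepsilon-z$ with $z>\varepsilon$, the supports give $e^{-ys}|I(s)|\le2\Lambda e^{1+z/\varepsilon}g(z)$. This expression decreases in $z$, so it is at most $2\Lambda e^2\zeta\le e^2\xi$. Thus $\|I\|_y\le e^2\xi$.

By (\ref{y}), $\|\mu\|_y\le3p_0/2$, and the geometric series defines a convolution inverse with $\|\mu^{-1}\|_y\le2/p_0$. Put $\rho=\nu*\mu^{-1}$. The Leibniz rule gives $I=g*\mu*\mu*\mathcal D\rho$. Therefore
\begin{equation}
Y=g*\mathcal D\rho=I*\mu^{-1}*\mu^{-1},\qquad\|Y\|_y\le4e^2\xi/p_0^2 .
\end{equation}

The function $\Phi=g*\rho$ satisfies $\gamma^2\Phi'(s)+s\Phi(s)=Y(s)$. With $c=\Phi(0)$, the solution of this equation is
\begin{equation}
\Phi(s)-cg(s)=\frac1{\gamma^2}\int_0^sY(r)\frac{g(s)}{g(r)}\,dr .
\end{equation}
For $r$ between $0$ and $s$ we have $g(s)/g(r)\le g(s-r)$. Since $y\gamma\le1/4$,
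\begin{equation}
\|\Phi-cg\|_y\le\frac{\|Y\|_y}{\gamma^2}\int_0^\infty e^{yz}g(z)\,dz\le\frac3\gamma\|Y\|_y .
\end{equation}
We convolve with $\mu$ and denote the true broadened spectrum by $S=g*\mu$. As $\Phi*\mu=\tilde S$, we get $\|\tilde S-cS\|_y\le18e^2\xi/(\gamma p_0)$. Hence
\begin{equation}\label{S}
|\tilde S(s)-cS(s)|\le\frac{18e^3\xi e^{y\Theta}}{\gamma\eta}\le\frac{\eta^2}8\qquad\text{for }s\le\Theta+\varepsilon .
\end{equation}

At $s=\tilde E$ we have $\tilde S\ge\eta$ and $0<S\le1$, so $c\ge7\eta/8$. At $s=0$ we have $S\ge\eta$ and $\tilde S\le1$, so $c\le2/\eta$. At a level in the window with $p_j\ge\eta$, inequality (\ref{S}) gives $\tilde S(E_j)\ge c\eta-\eta^2/8\ge3\eta^2/4$. At a point of the window farther than $\varepsilon$ from all levels, $S\le\zeta\le\eta^3/16$, and so $\tilde S\le\eta^2/4$. The threshold $\eta^2/2$ separates the two cases, which proves Result 3.

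\section{Detecting energy levels of spin systems}

\subsection{Ising model on a square lattice in a magnetic field}

Our first example is
\begin{equation}
H=\sum_{\langle i,j\rangle}J_{ij}\sigma^z_i\sigma^z_j+\sum_i(h^z_i\sigma^z_i+h^x_i\sigma^x_i)
\end{equation}
with bounded couplings and fields. In general its spectrum is not symmetric, so the method of \cite{GLT} gives only transition energies. Let $|\psi\rangle$ be a spin configuration along $z$, with classical energy $E_{\rm cl}$. Then
\begin{equation}
\langle\psi|H=E_{\rm cl}\langle\psi|+\sum_{a=1}^nh^x_a\langle\psi|\sigma^x_a .
\end{equation}
This is of the form (\ref{dec}) with $L=n$, $d=2$, $h_{a0}=E_{\rm cl}/n$ and $\Lambda=O(n)$. In each run the system evolves freely, spin $a$ is measured along a random axis, and all other spins are measured along $z$. By Result 1, $\widetilde O(n^3\eta^{-4}\varepsilon^{-2})$ runs give the lowest level.

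\subsection{Ising model with all-to-all interaction}

The second example shows that the absence of $r_{\min}$ from (\ref{main}) matters. For even $n\ge4$ and $J>0$, let
\begin{equation}
H=J\sum_{i<j}\sigma^z_i\sigma^z_j,\qquad|\psi\rangle=|+\dots+\rangle .
\end{equation}
A total spin projection $m_z$ has energy $2Jm_z^2-nJ/2$ and weight $2^{-n}\binom n{n/2+m_z}$. The spectrum is not symmetric, the gap is $2J$, and $p_0\ge1/\sqrt{2n}$. Near $t_*=\pi/2J$ we have
\begin{equation}
|G(t_*+t)|=\Big|\sum_{m_z}2^{-n}\binom n{n/2+m_z}(-1)^{m_z}e^{-2iJm_z^2t}\Big| .
\end{equation}
The alternating binomial sum annihilates polynomials in $m_z$ of degree less than $n$. So the first $n/2$ terms of the Taylor series of the exponential do not contribute. We bound the remainder with the moment inequality $\langle m_z^n\rangle\le(n-1)!!\,(n/4)^{n/2}\le(n/2)!\,(n/2)^{n/2}$ and find
\begin{equation}
|G(t_*+t)|\le\frac{(2J|t|)^{n/2}}{(n/2)!}\langle m_z^n\rangle\le(nJ|t|)^{n/2}.
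\end{equation}

Thus $G$ has a zero of order at least $n/2$, and the return probability is at most $2^{-n}$ on an interval of length $1/nJ$. Bounds that contain $1/r_{\min}$ give no polynomial guarantee once the evolution reaches this interval. Result 1 applies with $L=n(n-1)/2$, $\Lambda=JL$ and $\eta=1/\sqrt{2n}$, and the number of runs is polynomial in $n$ and $J/\varepsilon$. The model is exactly solvable and serves only to illustrate this difference.

\section{Conclusions}

It has been shown that the evolution of mean values determines the ground-state energy of any local Hamiltonian, at a cost polynomial in the system size, $1/\varepsilon$ and $1/\eta$. The anticommuting operator of \cite{GLT}, the lower bound on the return amplitude in \cite{Yang,Schiffer}, and the coherent control used in \cite{GLT2,Phaselift,Patel} are all unnecessary for this task. When a gap is known, the evolution time grows only logarithmically with $1/\varepsilon$. The same protocol gives the excited levels in a window above the ground level.

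Estimating the ground-state energy of a local Hamiltonian to inverse polynomial accuracy, given an easily prepared state of constant overlap, is BQP-hard \cite{Gharibian}. Protocol (b) therefore solves a problem that is believed to be classically intractable. For a generic classical Ising problem with a uniform initial state, $\eta$ is exponentially small, and we claim no speedup there.

Optimality has been proved only for the dependence of the number of runs on $\Lambda/\varepsilon$, and only for black-box evolution. Algorithms with controlled evolution have a better dependence on $\eta$ and a shorter total evolution time \cite{LinTong}. When $r_{\min}$ is of order one, the bound of \cite{Schiffer} has a better dependence on $n$. It remains open whether the factors $L$ and $\eta^{-4}$ in (\ref{main}), and $e^{2y\Theta}$ in (\ref{Nexc}), can be reduced.

\end{document}
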